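\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,geometry}

\newcommand{\ext}{\operatorname{ext}}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Robust Voting and Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the characterization of robust voting rules due to Nakada, Nitzan, and Ui. Their theorem concerns a closed convex set of distributions of votes. It says that some individual agrees with the outcome more than half of the time under each distribution if and only if a fixed weighted average of the agreement probabilities always exceeds one-half. The same holds with weak inequalities. We obtain the strict and weak versions together from the first-order condition of one least-squares problem. The proof uses no separation theorem or theorem of the alternative, no induction, and no approximation by polytopes.
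\end{abstract}

\section{Introduction}

Suppose that a committee must adopt a rule for yes-or-no decisions, knowing only that the distribution of its members' votes belongs to a convex set $P$. A member's responsiveness is the probability that the decision matches his or her vote. \citet{nnu2025}, henceforth NNU, call a rule $P$-robust if every distribution in $P$ leaves some member with responsiveness above one-half. They call it weakly $P$-robust if this holds with ``at least'' in place of ``above.''

The member who passes this test may change with the distribution. The main theorem of NNU says that one weighted average of the members nevertheless passes it under all distributions in $P$. When $P$ contains every distribution, this identifies the weakly robust rules with the weighted majority rules (WMRs) with nonnegative weights, and the robust rules with those that have no ties.

NNU prove the theorem for a polytope $P$ by quoting a theorem of the alternative, once for a matrix and once for its negative transpose. They reach a general closed convex set by approximating it with polytopes, from outside in the strict case and from inside in the weak case. The quoted theorem carries the difficulty: it is itself a special case of the result to be proved (Section~\ref{sec:discussion}).

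We replace all of these steps, including the proof of the quoted theorem, by one paragraph. Let $c$ be the highest level of average responsiveness that fixed weights can guarantee on $P$. Choose a distribution that minimizes the sum of the squared excesses of individual responsiveness over $c$. If any excess remained, the excesses themselves would be weights guaranteeing more than $c$. So nobody's responsiveness exceeds $c$ under this distribution. Robustness then gives $c>1/2$, and weak robustness gives $c\geq 1/2$.

Sections~\ref{sec:rules} and~\ref{sec:uncertainty} recall the model, and Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:discussion} compares the proof with earlier ones and treats anonymous rules. Section~\ref{sec:conclusion} concludes.

\subsection{Related literature}

The evaluation of voting rules by responsiveness goes back to \citet{rae1969} and \citet{taylor1969}. The robustness criteria and the characterizations proved here are those of NNU. In an earlier related result, \citet{hkm2006} show that a monotone, antisymmetric rule that is not a WMR admits a distribution under which it surely rejects an alternative that each voter supports with probability above one-half. A similar duality underlies boosting \citep{freundschapire1996}.

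What we prove along the way is a form of the minimax theorem of \citet{vonneumann1928}, and the ingredients are classical. Obtaining weights from a nearest point is the method of \citet[Section 16]{vnm1944}, which is the closest ancestor of our argument. Sums of squared positive parts appear in the minimax proofs of \citet{brownvonneumann1950}, \citet{nikaido1959}, and \citet{calder2025}. \citet{contesse2017} derive Gordan's theorem of the alternative from least-squares solutions of linear inequalities. Using excesses as weights is also the idea behind the approachability of an orthant \citep{blackwell1956}. Measuring payoffs from the maximin value is a standard normalization; see \citet{lehrersorin2007} and \citet[Section 4]{vonstengel2024}.

We claim none of these devices as new. Our contribution is to combine them so that no intermediate theorem is needed and all cases of the theorem of NNU follow from one inequality.

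\section{Voting rules}\label{sec:rules}

Each individual in $N=\{1,\ldots,n\}$ votes $-1$ or $1$, so the set of profiles is $\mathcal{X}=\{-1,1\}^n$. A voting rule is a function $\phi:\mathcal{X}\to\{-1,1\}$. For a finite set $Y$, we write $\Delta(Y)$ for the set of probability vectors on $Y$.

A rule $\phi$ is a WMR with weight vector $w\neq 0$ if $\phi(x)$ is the sign of $\sum_i w_ix_i$ whenever this sum is nonzero. Equivalently,
\begin{equation}\label{eq:wmr}
\phi(x)\sum_{i\in N}w_ix_i\geq 0\quad\text{for all }x\in\mathcal{X}.
\end{equation}
It has no ties if the sum never vanishes, that is, if every inequality in \eqref{eq:wmr} is strict. We consider only nonnegative weights, and we scale them so that $w\in\Delta(N)$.

\section{Voting under uncertainty}\label{sec:uncertainty}

Fix a rule $\phi$. The responsiveness of individual $i$ under $p\in\Delta(\mathcal{X})$ is
\[
r_i(p)=\sum_{x:\,\phi(x)=x_i}p(x).
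\]
It is linear in $p$ and lies in $[0,1]$. Let $P\subseteq\Delta(\mathcal{X})$ be nonempty and convex.

\begin{definition}
The rule $\phi$ is \emph{$P$-robust} if $\max_i r_i(p)>1/2$ for all $p\in P$. It is \emph{weakly $P$-robust} if $\max_i r_i(p)\geq 1/2$ for all $p\in P$. The prefix $P$ is dropped when $P=\Delta(\mathcal{X})$.
\end{definition}

\begin{definition}
A weight vector $w\in\Delta(N)$ \emph{guarantees} a number $c$ if $\sum_i w_ir_i(p)\geq c$ for all $p\in P$.
\end{definition}

\section{Main results}\label{sec:main}

\subsection{Characterizations}

The following statement contains both Proposition~1 of NNU and its extension to closed convex sets in their Appendix~B.

\begin{proposition}[Nakada, Nitzan, and Ui]\label{prop:main}
Let $P\subseteq\Delta(\mathcal{X})$ be nonempty, closed, and convex. Let $S$ be either a finite set whose convex hull is $P$, or the set $\ext(P)$ of extreme points of $P$.
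\begin{enumerate}[\em (1)]
\item A rule $\phi$ is $P$-robust if and only if some $w\in\Delta(N)$ satisfies
\begin{equation}\label{eq:strict}
\sum_{i\in N}w_ir_i(p)>1/2\quad\text{for all }p\in S.
\end{equation}
In particular, the robust rules are exactly the WMRs with nonnegative weights and no ties.
\item A rule $\phi$ is weakly $P$-robust if and only if some $w\in\Delta(N)$ satisfies
\begin{equation}\label{eq:weak}
\sum_{i\in N}w_ir_i(p)\geq 1/2\quad\text{for all }p\in S.
\end{equation}
In particular, the weakly robust rules are exactly the WMRs with nonnegative weights.
\end{enumerate}
\end{proposition}

\begin{remark}
To prove the equivalences with \eqref{eq:strict} and \eqref{eq:weak}, we use only that each $r_i$ is linear with values in $[0,1]$. They therefore hold for random voting rules as well.
\end{remark}

\subsection{Proof of the characterizations}

The plan is to take the weights with the best guarantee and to find a distribution under which no individual does better than that guarantee. We write $s_+=\max\{s,0\}$. The function $s\mapsto (s_+)^2$ is differentiable on $\mathbb{R}$, with derivative $2s_+$.

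\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Only if.} The pairs $(w,c)\in\Delta(N)\times[0,\infty)$ such that $w$ guarantees $c$ form a nonempty closed set on which $c\leq 1$. By compactness, we can take such a pair with the largest $c$, and then a point $q\in P$ that minimizes
\[
F(p)=\sum_{i\in N}\bigl(r_i(p)-c\bigr)_+^2
\]
over $P$. Put $u_i=(r_i(q)-c)_+$. For each $p\in P$, the function $t\mapsto F(q+t(p-q))$ on $[0,1]$ is smallest at $t=0$, so its derivative there, $2\sum_i u_i(r_i(p)-r_i(q))$, is nonnegative. Since $r_i(q)=c+u_i$ whenever $u_i\neq 0$, this gives
\begin{equation}\label{eq:key}
\sum_{i\in N}u_ir_i(p)\ \geq\ \sum_{i\in N}u_ir_i(q)\ =\ c\sum_{i\in N}u_i+\sum_{i\in N}u_i^2
\quad\text{for all }p\in P.
\end{equation}
If $u\neq 0$, then $u/\sum_i u_i$ guarantees more than $c$, which is impossible. Hence $u=0$, that is, $c\geq\max_i r_i(q)$. Thus $c>1/2$ if $\phi$ is $P$-robust, and $c\geq 1/2$ if $\phi$ is weakly $P$-robust. As $w$ guarantees $c$, it satisfies \eqref{eq:strict} or \eqref{eq:weak}, respectively.

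\medskip
\emph{If.} The linear function $\sum_i w_ir_i$ attains its minimum over $P$ at a point of $S$.\footnote{This is clear if $P$ is the convex hull of the finite set $S$. For $S=\ext(P)$, take a point of largest Euclidean norm in the compact set of minimizers. If it were a proper convex combination of two distinct points of $P$, both would be minimizers, and one would have a larger norm because the squared norm is strictly convex. So it is an extreme point.} Hence the inequality in \eqref{eq:strict} or \eqref{eq:weak} holds on all of $P$. It remains to note that $\max_i r_i(p)\geq\sum_i w_ir_i(p)$.

\medskip
\emph{WMRs.} For $P=\Delta(\mathcal{X})$, let $S$ consist of the point masses $\delta_x$, $x\in\mathcal{X}$. Since $r_i(\delta_x)=(1+\phi(x)x_i)/2$, condition \eqref{eq:weak} is \eqref{eq:wmr}, and condition \eqref{eq:strict} is \eqref{eq:wmr} with strict inequalities.
\end{proof}

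\subsection{A formula for the weights}

The derivation of \eqref{eq:key} is valid for every real $c$. If $\phi$ is $P$-robust and we take $c=1/2$, then $u\neq 0$, and \eqref{eq:key} shows that the weights proportional to
\[
u_i=\bigl(r_i(q)-1/2\bigr)_+
\]
satisfy \eqref{eq:strict}. An individual's weight can thus be taken to be his or her excess responsiveness under a least-squares distribution.

\begin{example}
Let $\phi$ be majority rule among four individuals, with ties decided by individual~$1$. Let $P=\Delta(\mathcal{X})$ and $c=1/2$. Let $q$ give probability $3/14$ to each of the three profiles in which individual~$1$ and exactly one other individual vote~$1$, and probability $5/14$ to $(-1,1,1,1)$. The responsiveness vector under $q$ is $(9,8,8,8)/14$, so $u=(2,1,1,1)/14$.

At every profile, the individuals on the winning side have total $u$-weight at least $3/14$, with equality on the support of $q$. So $q$ satisfies the first-order condition \eqref{eq:key}, and it minimizes the convex function $F$. The excesses recover the usual weights $(2,1,1,1)/5$, which guarantee $3/5$.
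\end{example}

\section{Discussion}\label{sec:discussion}

\subsection*{Comparison with earlier proofs}

Proposition~\ref{prop:main} contains the theorem of the alternative quoted by NNU, which goes back to \citet{ville1938}. To see this, scale a given $n\times m$ matrix $A=[a_{ij}]$ so that its entries lie in $[-1,1]$. Let $\phi\equiv 1$, and let $p_j$ make the votes independent with means $a_{1j},\ldots,a_{nj}$. Then $r_i(p_j)=(1+a_{ij})/2$. Part~(1), applied to the convex hull of the $p_j$, says that no probability vector $\lambda$ satisfies $A\lambda\leq 0$ if and only if some probability vector $w$ makes every entry of $w^\top A$ positive.

A self-contained proof of Proposition~\ref{prop:main} should therefore be compared with the short proofs of that theorem and of the minimax theorem. Ours consists of two extremal choices and one derivative. Each of the following proofs has steps that it avoids.

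\begin{itemize}
\item \citet{vnm1944} first prove a separation theorem by a nearest-point argument. They apply it to an auxiliary polytope, spanned by the columns and the unit vectors, and distinguish whether that polytope contains the origin. Here no auxiliary set is needed, because the weights are nonnegative by their formula.

\item \citet{loomis1946}, whose half-page proof is recommended by \citet{vonstengel2024}, also makes two extremal choices. He then uses induction on the size of the matrix, deletes a slack row or column, and perturbs a strategy toward a solution of the smaller game. Here one perturbation suffices, with no induction or deletion.

\item \citet{calder2025}, following \citet{nikaido1959}, minimizes an integral of squared positive parts over pairs of strategies. After the first-order condition, a further integration and a skew-symmetry argument show that the minimum is zero. Here only the distribution varies in $F$, and the maximality of $c$ shows at once that the minimum is zero.

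\item \citet{brownvonneumann1950} and \citet{lehrersorin2007} construct a trajectory and study its asymptotic behavior. Here a single minimizer replaces the trajectory.

\item \citet{voorneveld2024} eliminates the variables one at a time and keeps track of the resulting multipliers. That proof has an advantage that ours lacks: it works over every ordered field.
\end{itemize}

Moreover, a theorem stated for matrices covers only polytopes, so a further step is needed to reach a general closed convex set $P$. Our argument for the ``only if'' part never refers to the vertices of $P$.

\subsection*{Anonymous rules}

NNU deduce from their theorem that equal weights suffice under symmetry. This fact also has a direct proof. For a permutation $\pi$ of $N$, let $x^\pi=(x_{\pi(i)})_{i\in N}$ and $p^\pi(x)=p(x^\pi)$. Assume that $\phi(x^\pi)=\phi(x)$ and $p^\pi\in P$ for all $x$, $\pi$, and $p\in P$.

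For $p\in P$, the average $\bar p$ of the distributions $p^\pi$ lies in $P$ by convexity. The substitution $y=x^\pi$ gives $r_i(p^\pi)=r_{\pi^{-1}(i)}(p)$, so
\[
r_i(\bar p)=\frac1n\sum_{j\in N}r_j(p)\quad\text{for every }i\in N.
\]
Applying the definition of $P$-robustness to $\bar p$ shows that this mean exceeds one-half for every $p\in P$. Likewise, weak $P$-robustness makes it at least one-half. The converses hold because a maximum is at least a mean.

\section{Conclusion}\label{sec:conclusion}

Both characterizations of NNU express one fact: some distribution in $P$ holds every individual's responsiveness at or below the best level that fixed weights can guarantee. A least-squares distribution does so, because any remaining excesses would be better weights. This observation treats robustness and weak robustness together, and it applies to every closed convex set of distributions.

\end{document}
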